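# Dynamic Light Spanners with Constant Recourse and Logarithmic Update Time in the Worst Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a $(1+\varepsilon)$-spanner of a fully dynamic point set in a doubling metric. The spanner has constant degree and constant lightness. Every insertion or deletion changes $O(1)$ edges and takes $O(\log n)$ time. The algorithm is deterministic, and all bounds are worst-case and independent of the aspect ratio. The result is new even in the Euclidean plane.

## 1. Introduction

Let $X$ be a set of $n$ points in a metric space, and write $|xy|$ for distance. A graph on $X$, with edges weighted by distance, is a *$t$-spanner* if every pair $x,y$ is joined by a path of length at most $t|xy|$. Its *lightness* is its weight divided by $\operatorname{mst}(X)$, the weight of a minimum spanning tree. The *recourse* of an update is the number of edges added or removed. A metric has *doubling dimension* at most $d$ if every ball is covered by $2^d$ balls of half the radius.

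For fixed $\varepsilon$ and $d$, static $(1+\varepsilon)$-spanners of constant lightness exist [Got15, BLW19]. The best dynamic results are listed below, where $\Phi$ is the aspect ratio of $X$.

| Source | Metric | Lightness | Degree | Recourse | Update time |
|---|---|---|---|---|---|
| Gottlieb–Roditty [GR08] | doubling | not constant | $O(1)$ | $O(\log n)$ | $O(\log n)$ |
| Chan–Har-Peled–Jones [CHJ20]; La–Le [LL24] | $\mathbb R^d$; doubling | not constant | $O(1)$ | $O(1)$ | $O(\log n)$ |
| Eppstein–Khodabandeh [EK24] | $\mathbb R^d$ | $O(1)$ | $O(1)$ | amortized $O(1)$ per insertion, $O(\log\Phi)$ per deletion | no bound given |
| Bhore–Conroy–Filtser [BCF26] | doubling | $O(1)$ | $O(\log\Phi)$ | $O(\log\Phi)$ | $(\log\Phi)^{O(d)}$ |
| **This paper** | doubling | $O(1)$ | $O(1)$ | $O(1)$ | $O(\log n)$ |

**Theorem 1.** Let $0<\varepsilon\le 1/2$ and $d\ge1$ be given. Let $X$ be an initially empty set, subject to insertions and deletions, in a metric of doubling dimension at most $d$. A deterministic algorithm maintains a $(1+\varepsilon)$-spanner of $X$ such that, for every update:

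1. the lightness and maximum degree after the update are $\varepsilon^{-O(d)}$;
2. the recourse is $\varepsilon^{-O(d)}$;
3. the time is $\varepsilon^{-O(d^2)}\log(n+2)$, where $n$ is the current size of $X$.

The space used is $\varepsilon^{-O(d^2)}(n+1)$.

Eppstein and Khodabandeh asked whether deletions can have amortized constant recourse. Bhore, Conroy and Filtser asked for recourse or time independent of $\Phi$, and for an exponent of the logarithm independent of $d$. Theorem 1 answers all three questions. Its update time matches the $\Omega(n\log n)$ bound for constructing any spanner in the algebraic computation tree model [CDS01], although our model also allows integer logarithms.

Gupta and Kumar [GK14] asked whether a constant-competitive Steiner tree can be maintained under both insertions and deletions with non-amortized constant recourse. We settle the doubling case.

**Corollary 2.** In a metric of constant doubling dimension, one can maintain a spanning tree of $X$ of weight $O(\operatorname{mst}(X))$ with $O(1)$ edge changes at every insertion or deletion.

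**Model.** We use a real RAM with $\lfloor\log_2x\rfloor$ and $2^i$ as basic operations. As in [GR08, LL24], a distance can be evaluated in constant time even if one of the points has been deleted. This is automatic in $\mathbb R^d$. Apart from textbook tools we use one result, and only for the time and space bounds.

**Fact 3** (Cole–Gottlieb [CG06]). A linear-space data structure on at most $N$ points of a doubling metric supports insertions and 2-approximate nearest-neighbor queries in $2^{O(d)}\log N$ time each.

**Ideas.** As in [EK24], we split the scales into widely spaced classes, so that the influence of an edit decays geometrically. As in [BCF26], we select edges using maintained distance estimates. Three further ideas give the theorem.

- **A cascade stops at its first violation.** Estimates at one level are computed only from estimates one level below. If we switch on all nearby edges at the first level where an estimate becomes too large, no higher estimate increases.
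- **Weight is controlled by counting.** We do not require each edge to be useful. We enforce two inequalities per level, and an update disturbs them by only a constant in total.
- **Constant precision suffices.** Estimation errors can accumulate across levels, and we do not bound them. We show directly that the edges they cause are light. The reason is that, outside balls of total radius $O(\operatorname{mst}(X))$, a finite metric space looks like a line.

## 2. Conventions and portals

We prove stretch $1+2\varepsilon$; halving $\varepsilon$ gives the theorem. Put
$$\delta=\varepsilon/200,\qquad r_i=4^i\quad(i\in\mathbb Z).$$
The notation $O(\cdot)$ hides factors $\varepsilon^{-O(d)}$, or $\varepsilon^{-O(d^2)}$ in time and space bounds. Balls $B(x,r)$ are closed.

We use two standard facts. An $r$-separated set has at most $(2t)^{O(d)}$ points in a ball of radius $tr$, for $t\ge1$. Also, $X$ has a Hamiltonian path of length at most $2\operatorname{mst}(X)$, so $\operatorname{mst}(X')\le2\operatorname{mst}(X)$ for $X'\subseteq X$.

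Until Section 7, we assume that at most $N\ge2$ distinct points are ever inserted, where the *capacity* $N$ is known. Section 6 proves the following.

**Proposition 4.** One can maintain sets $V_i\subseteq X$ of *level-$i$ portals*, for $i\in\mathbb Z$, with these properties.

- **(P1)** If $u,v\in X$ and $r_i/4<|uv|\le r_i$, then $V_i$ has a point within $\delta r_i$ of $u$.
- **(P2)** For $t\ge1$, a ball of radius $tr_i$ contains at most $(t/\varepsilon)^{O(d)}$ points of $V_i$.
- **(P3)** Each point belongs to $O(1)$ sets $V_i$.
- **(P4)** An update of $X$ causes $O(1)$ insertions and deletions in all the $V_i$ together, and takes $O(\log N)$ time.
- **(P5)** For any point $p$ inserted so far, $V_i\cap B(p,tr_i)$ can be listed in $(t/\varepsilon)^{O(d)}\log N$ time.

The space used is $O(N)$.

## 3. The spanner

A *level-$i$ link* is a pair $f=xy$ of points of $V_i$ with $r_i/8\le|f|\le2r_i$. Let $E_i$ be the set of these links. We regard portals or links at different levels as different objects.

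By (P2), there is an integer $Q=\varepsilon^{-O(d)}$ such that at most $Q$ links of $E_i$ have an end in any given ball of radius $1000r_i$. Let $K=4^M$ be the least power of 4 with
$$K\ge10^4Q^2/\delta.$$
Write $i^\pm=i\pm M$. Levels congruent modulo $M$ form a *class*, and different classes do not interact.

Let $L=\lceil\log_2N\rceil$. Level $i$ is *forced* if $L$ divides $\lfloor i/M\rfloor$. A *block* consists of a forced level and the next $L-1$ levels of its class.

Each unforced level has a set $A_i\subseteq E_i$ of *leaders*, chosen by the algorithm. A link of $E_i$ is *on* if level $i$ is forced, or if one of its ends is within $20r_i$ of an end of a leader in $A_i$. Otherwise it is *off*. **The spanner $H$ consists of all links that are on.** By (P2) and (P3), it has degree $O(1)$.

For $x\in V_i$, let $x^\downarrow$ be the nearest point of $V_{i^-}$, provided it is within $\delta r_{i^-}$ of $x$. Otherwise $x^\downarrow$ is undefined. Ties are broken by a fixed order.

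We give each link a *value*, working upward through the levels. For a link $f=xy$ at an unforced level $i$, let $D(f)$ be the least total value of a path in $E_{i^-}$ from $x^\downarrow$ to $y^\downarrow$. Put $D(f)=\infty$ if either point is undefined or there is no path. Define the *strain* and value of $f$ by
$$
\sigma(f)=\min\left\{1,\left(\frac{D(f)-|f|}{\varepsilon|f|}\right)^{+}\right\},\qquad
\operatorname{val}(f)=\begin{cases}|f|&f\text{ on},\\(1+\varepsilon\sigma(f))|f|&f\text{ off}.\end{cases}
$$
Here $(z)^+=\max(z,0)$. At a forced level, $\operatorname{val}(f)=|f|$ and strain is not used. We maintain the following invariant.

> **(I)** Every link of strain 1 is a leader.

Always $|f|\le\operatorname{val}(f)\le(1+\varepsilon)|f|$. Leaders are on, so under (I),
$$\operatorname{val}(f)=\max\{|f|,D(f)\}\quad\text{for every off link }f.\tag{1}$$

For the analysis, define the *anchor* $x^*$ of a portal by applying $\downarrow$ until it is undefined. Thus $x$ and $x^\downarrow$ have the same anchor, and $|xx^*|\le2\delta r_i/K$ for $x\in V_i$. For a link $f=xy$, put $\|f\|=|x^*y^*|$. Since $|f|\ge r_i/8$,
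$$|xx^*|+|yy^*|\le\tfrac\delta2|f|,\qquad |f|\le(1+\delta)\|f\|,\qquad\|f\|\le(1+\tfrac\delta2)|f|.\tag{2}$$

**Lemma 5.** Under (I), $H$ is a $(1+2\varepsilon)$-spanner.

*Proof.* By (1) and induction on the level, every link $f=xy$ expands into a sequence of on links of total length at most $\operatorname{val}(f)$, whose anchor pairs form a walk from $x^*$ to $y^*$.

Now induct on $|uv|$ for $u,v\in X$. Choose $i$ with $r_i/4<|uv|\le r_i$. By (P1), there are $x,y\in V_i$ within $\delta r_i$ of $u,v$ respectively. They form a link, whose expansion has length at most
$$(1+\varepsilon)(1+8\delta)|uv|\le(1+\varepsilon+12\delta)|uv|\le2|uv|.$$

To obtain a walk from $u$ to $v$, we must bridge the gaps between successive links and at the two ends. By (2), the gaps have total length at most $4\delta r_i+\delta|uv|\le17\delta|uv|$. Each is shorter than $|uv|$, so by induction $H$ bridges it with stretch at most 2. The resulting walk has length at most $(1+\varepsilon+46\delta)|uv|\le(1+2\varepsilon)|uv|$. ∎

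## 4. Updates

### 4.1 Edits and repairs

There are two kinds of *edit* at a level $i$ and a point $p$.

- A *portal edit* inserts $p$ into $V_i$ or deletes it, together with its links. A deleted link ceases to be a leader.
- A *leader edit* adds a link incident to $p$ to $A_i$, or removes from $A_i$ such a link of strain less than 1.

Every edit is followed by a *repair*. For $j=i,i+M,\dots$ up to the top of the block, we recompute strains, *promote* every non-leader of strain 1 to leader, and recompute on/off statuses and values. This restores (I). Other blocks are unaffected, because values at a forced level do not depend on lower levels.

**Lemma 6.** An edit at level $i$ and point $p$, together with its repair, has the following properties.

- **(a)** At each level $j$, every link that is created or destroyed, or changes strain or leader status, lies in $B(p,10r_j)$. Every link that changes value or on/off status lies in $B(p,32r_j)$.
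- **(b)** Promotions occur at no more than one level above $i$. Hence at most $2Q$ edges of $H$ change.
- **(c)** The total absolute change of strain above level $i$ is at most $3Q$ for a portal edit, and at most $64Q^2/K$ for a leader edit.
- **(d)** The time taken is $O(\log N)$.

*Proof.* (a) At each level, the second assertion follows from the first and the definition of "on". The first holds at level $i$, where it concerns only links incident to $p$.

Suppose the strain of $f=xy$ changes at a level $j>i$. If $x^\downarrow$ or $y^\downarrow$ changed, then $j=i^+$ and that end is within $\delta r_i$ of $p$. Otherwise, the smaller of the old and new values of $D(f)$ is below $(1+\varepsilon)|f|\le3r_j$. A path attaining it must use a link that was created, destroyed or changed in value. Values are at least lengths, so induction gives
$$|px|\le3r_j+33r_{j^-}\le4r_j.$$
In both cases $f$ lies in $B(p,10r_j)$. By (I), only links whose strain changed can be promoted at level $j$.

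(b) Let $j>i$ be the first level with a promotion. By (a), every level-$j$ link whose strain changed is within $20r_j$ of the new leader. It is therefore on, and has its least possible value. No link at level $j$ is switched off, so no value at level $j$ increases.

Consequently no strain at level $j^+$ increases. There is no promotion at that level and no value increases there. The same follows inductively at all higher levels. Thus $H$ changes only at levels $i$ and $j$.

(c) Let $s_j$ and $w_j$ be the total absolute changes of strain and value at level $j$. Let $\chi_j$ be 1 if some on/off status changes at level $j$, and 0 otherwise. If $V_j$ is unchanged, then
$$w_j\le2\varepsilon r_j(s_j+Q\chi_j).$$
In that case each finite $D(f)$ at level $j^+$ changes by at most $w_j$, because shortest paths are simple, and infinite ones stay infinite. At most $Q$ strains change at level $j^+$, so
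$$s_{j^+}\le\frac{8Qw_j}{\varepsilon Kr_j}\le\frac{16Q}{K}(s_j+Q\chi_j).$$

Put $s=\sum_{j>i}s_j$, and note that $16Q/K\le1/2$. For a leader edit, $s_i=0$, and (b) gives $s\le(16Q/K)(s+2Q)$. Hence $s\le64Q^2/K$. For a portal edit, $s_{i^+}\le Q$, so $s\le Q+(s+Q)/2$ and $s\le3Q$.

(d) Keep two-way pointers between each level-$j$ portal and the portals of levels $j$ and $j^-$ within $50r_j$ of it. A new portal obtains its $O(1)$ pointers from three queries (P5).

By the proof of (a), a level-$j$ link needing a new strain has an end within $4r_j$ of $p$ (when $j=i^+$) or of a changed link one level below. The pointers find all such links. Each strain is computed by a shortest-path search, truncated at $3r_j$, on $O(1)$ links. On/off statuses are found from the same-level pointers. Each of the at most $L$ levels therefore costs $O(1)$ time. ∎

### 4.2 Balancing

For an unforced level $i$, define
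$$\beta_i=\sum_{f\in E_i}(2\sigma(f)-1)^+,$$
$$Y_i=\sum_{f\in A_i}(1-\sigma(f))-4\beta_i,\qquad Z_i=\beta_i-\sum_{f\in A_i}\sigma(f),\qquad\Psi_i=(Y_i)^++2(Z_i)^+.$$

The budget $\beta_i$ does not depend on the choice of $A_i$. A large $Y_i$ means that there are too many leaders for this budget. A large $Z_i$ means that the leaders carry too little strain.

Call level $i$ *balanced* if $Y_i<4$ and $Z_i<1$. In that case $\Psi_i<6$.

**Lemma 7.** At an unbalanced level $i$, some leader edit decreases $\Psi_i$ by at least $1/4$. Its repair increases the potentials $\Psi_j$ of higher levels by at most $1/8$ in total.

*Proof.* A leader edit changes no strain at its own level. We omit the index $i$.

Suppose $Z\ge1$. Since $(2\sigma-1)^+\le\sigma$, some non-leader has strain above $1/2$. Make it a leader. Then $2(Z)^+$ falls by more than 1, and $(Y)^+$ rises by less than $1/2$.

Otherwise $Z<1$ and $Y\ge4$, so $|A|\ge Y+4\beta\ge4(\beta+1)$. There are two cases.

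- If $Z>-1$, then $\sum_A\sigma<\beta+1\le|A|/4$. Remove a leader of strain below $1/4$. Then $(Y)^+$ falls by more than $3/4$, and $2(Z)^+$ rises by less than $1/2$.
- If $Z\le-1$, some leader has $(2\sigma-1)^+\le\beta/|A|<1/4$, and hence strain below $5/8$. Remove it. Then $(Y)^+$ falls by more than $3/8$, and $(Z)^+$ stays zero.

For the higher levels, changing one strain by $t$ changes $Y_j$ by at most $9t$ and $Z_j$ by at most $3t$. It therefore changes $\Psi_j$ by at most $15t$. Promoting a link of strain 1 leaves $Y_j$ unchanged and decreases $Z_j$. By Lemma 6(c), the total increase is at most $960Q^2/K\le1/8$. ∎

**The update algorithm.** When $X$ changes, obtain the $O(1)$ portal edits from Proposition 4. Perform them one at a time, deletions first, so that (P2) holds throughout. After each portal edit and its repair, repeat the following step $500Q$ times:

> If the block of the portal edit has an unbalanced level, apply Lemma 7 to its highest unbalanced level, and repair.

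Each level with portals has a record containing $\beta_i,Y_i,Z_i$ and linked lists of the three kinds of link used in Lemma 7. Portals point to their level's record, so a change to a link updates the record in constant time. The records are kept in a search tree ordered by class and level, so a block can be scanned in $O(\log N)$ time.

By Lemma 6, **every update has recourse $O(1)$ and takes $O(\log N)$ time.**

**Lemma 8.** After every update, $\sum_i r_i\Psi_i=O(\operatorname{diam}X)$.

*Proof.* Let $G_i$ be the sum of $\Psi_j-6$ over the unforced levels $j\ge i$ in the block of $i$ that have $E_j\ne\emptyset$. Levels without links are balanced and have potential zero. We claim that $G_i\le1/8$ for all $i$ after each round of balancing.

A portal edit creates or destroys at most $Q$ links, each of which changes the potential of its level by at most 7. The edit may remove one term $-6$, and its repair adds at most $15\cdot3Q$ to higher potentials. So $G_i$ rises by at most $58Q$.

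Consider a balancing step at level $j$. If $j\ge i$, then $G_i$ falls by at least $1/8$, by Lemma 7. If $j<i$, all levels counted in $G_i$ were balanced. Then $G_i\le0$ before the step and $G_i\le1/8$ after it. If no level is unbalanced, then $G_i\le0$. Since $500Q\ge8\cdot58Q$, the claim follows.

Links exist only at levels with $r_i\le8\operatorname{diam}X$. If $i$ is the $t$-th highest such level in its class, the claim gives $\Psi_i\le6t+1$. Therefore
$$\sum_i r_i\Psi_i\le8M\operatorname{diam}X\sum_{t\ge1}(6t+1)K^{1-t}=O(\operatorname{diam}X).\qquad∎$$

Let $J_i$ be the number of leaders in $A_i$ of strain at least $1/10$. The definitions give
$$|A_i|=Y_i+4Z_i+5\sum_{f\in A_i}\sigma(f)\le2\Psi_i+\tfrac12|A_i|+5J_i,$$
and so
$$|A_i|\le4\Psi_i+10J_i.\tag{3}$$
The next section bounds $\sum_i r_iJ_i$.

## 5. Lightness

This section concerns the state after a completed update, with $|X|\ge2$.

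### 5.1 Most balls look like a line

Call $x\in X$ *$(R,\eta)$-flat* if there is a map $\varphi:X\cap B(x,R)\to\mathbb R$, called a *chart*, such that:

- $\varphi(x)=0$;
- $\big||\varphi(u)-\varphi(v)|-|uv|\big|\le\eta R$ for all $u,v$ in its domain;
- every $t\in[-R/2,R/2]$ is within $\eta R$ of a value of $\varphi$.

The next lemma is a discrete relative of the analyst's traveling salesman theorem [Jon90, DS19]. The distinction between bent arcs and straight arcs with extra points nearby comes from that literature. We give a direct proof, valid in any finite metric space.

**Lemma 9.** Let $0<\eta\le1/10$. For each $R\in\{R_0,R_0/4,R_0/16,\dots\}$, let $F_R$ be a $10R$-separated set of points that are not $(R,\eta)$-flat. Then, for an absolute constant $c_0$,
$$\sum_RR|F_R|\le c_0\eta^{-2}\big(\operatorname{mst}(X)+R_0\big).$$

*Proof.* Put $\theta=\eta/23$. Fix a Hamiltonian path $P$ of length $W\le2\operatorname{mst}(X)$. Define two functions of $\rho>0$.

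- Split $P$ into consecutive subpaths, called *pieces*, each of which is a single edge or has diameter at most $\rho$. Replace each piece by the chord joining its ends. Let $\lambda(\rho)$ be the least possible length of the resulting path.
- Consider families of subsets of $X$ such that every edge of $P$ is contained in a member, and each member is an edge of $P$ or has diameter at most $\rho$. Let $h(\rho)$ be the least possible sum of diameters.

Both functions are nonincreasing, with values in $[0,W]$. Each $\rho$ lies in $O(\log(1/\theta))$ of the intervals $[\theta R,5R]$. Hence, for $g=\lambda$ or $g=h$,
$$\sum_R\big(g(\theta R)-g(5R)\big)=O(W\log(1/\theta)).\tag{4}$$
In this proof the hidden constants are absolute. We sort the points of $F_R$ into three types.

*Rough points.* Call $x$ rough if $B(x,4R)$ contains an end of $P$, or an end of an edge of $P$ longer than $\theta R$. At each scale these balls are disjoint. Summing geometric series, an edge $e$ accounts for $O(|e|/\theta)$ and an end of $P$ for $O(R_0)$. So rough points contribute $O(W/\theta+R_0)$ to $\sum_R R|F_R|$.

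*Bent points.* Fix a splitting attaining $\lambda(\theta R)$, and let $x$ not be rough. Every piece meeting $B(x,4R)$ has diameter at most $\theta R$. Let $x'$ be an end of a piece containing $x$, taking $x'=x$ if possible.

Follow the chord path from $x'$ in both directions, up to the first vertices $a,b$ at distance at least $2R$ from $x$. These exist because the ends of $P$ lie outside $B(x,4R)$. Let $\Gamma_x$ be this part of the chord path, and $P_x$ the corresponding part of $P$. Then
$$P_x\subseteq B(x,(2+\theta)R),\qquad\operatorname{length}(\Gamma_x)\ge(4-2\theta)R.$$

Call $x$ bent if $\operatorname{length}(\Gamma_x)-|ab|>\theta R$. The paths $P_x$ are disjoint and have diameter at most $5R$. Making $P_x$ a single piece for every bent $x$ shows that
$$\theta R\cdot\#\{\text{bent points}\}\le\lambda(\theta R)-\lambda(5R).$$

*Thick points.* Suppose $x$ is neither rough nor bent, so $|ab|\ge(4-3\theta)R$. Call $x$ thick if some $y\in X\cap B(x,R)$ is more than $11\theta R$ from every vertex of $\Gamma_x$.

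For such a $y$, follow $P$ from $y$ up to the first vertex at distance at least $8\theta R$ from $y$. This subpath $P'$ stays within $9\theta R$ of $y$. Every vertex of $P_x$ is within $\theta R$ of a vertex of $\Gamma_x$, so $P'$ is more than $\theta R$ from $P_x$.

Fix a family attaining $h(\theta R)$. Members containing an edge of $P_x$ or $P'$ have diameter at most $\theta R$, so none serves both paths. Sets covering the edges of a path have total diameter at least the distance between its ends: take a shortest chain of intersecting sets from one end to the other. The members in question therefore have total diameter at least
$$(4-3\theta)R+8\theta R=(4+5\theta)R.$$
Their union lies in $B(x,(2+2\theta)R)$, so replacing them by their union saves at least $\theta R$. Different thick points use different members. Thus
$$\theta R\cdot\#\{\text{thick points}\}\le h(\theta R)-h(5R).$$

*There are no other points.* Suppose $x\in F_R$ has none of the three types. On the vertices of $\Gamma_x$, let $\varphi$ be signed arclength from $x'$. Since $x$ is not bent, this distorts distances by at most $\theta R$. Give each other point of $X\cap B(x,R)$ the coordinate of a vertex within $11\theta R$, using $x'$ for $x$. The distortion is now at most $23\theta R=\eta R$.

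Every $t\in[-R/2,R/2]$ is within $\theta R$ of the coordinate of a vertex of $\Gamma_x$, and that vertex lies in $B(x,R)$. So $x$ is flat, a contradiction.

The lemma follows from the three bounds and (4). ∎

### 5.2 Strained leaders are light

**Lemma 10.** $\sum_i r_iJ_i=O(\operatorname{mst}(X))$.

*Proof.* Call a point *$i$-flat* if it is $(100r_i,\delta/(100K))$-flat. For $r_i\le8\operatorname{diam}X$, let $F_i$ be a maximal $1000r_i$-separated set of points that are not $i$-flat. For higher levels, which have no links, put $F_i=\emptyset$. At most $Q|F_i|$ links of $E_i$ have an end that is not $i$-flat. By Lemma 9,
$$\sum_i r_i|F_i|=O(\operatorname{mst}(X)).\tag{5}$$

We shall define a cost for each level. From one level to the next, it increases only at non-flat places, and it decreases near every strained leader in a flat place.

**Step 1: basic links.** Working downward, choose a maximal $(r_i/4)$-separated set $S_i\subseteq V_i$ containing $x^\downarrow$ for every $x\in S_{i^+}$ for which it is defined. The prescribed points are distinct and sufficiently separated, because $S_{i^+}$ is $(Kr_i/4)$-separated.

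A pair $xy$ in $S_i$ is *basic* if $|xy|\le r_i$ and no $w\in S_i$ has $\max(|xw|,|wy|)<|xy|$. Basic pairs are links. Let $\Lambda_i$ be the set of them.

Consider a chart $\varphi$ at an $i$-flat point. Write $r=r_i$ and $r'=r_{i^-}$. The chart has error $\tau=\delta r'$. Let $j\in\{i,i^-\}$.

If $|\varphi(u)|\le45r$, the chart supplies a point whose distance from $u$ is within $2\tau$ of $r_j/2$. By (P1), $V_j$ has a point within $\delta r_j$ of $u$. In particular, if such a $u$ belongs to $V_i$, then $u^\downarrow$ is defined and $|\varphi(u^\downarrow)-\varphi(u)|\le2\tau$.

By maximality of $S_j$, every $t\in[-40r,40r]$ is within $(1/4+3\delta)r_j$ of the coordinate of a point of $S_j$. Distinct points of $S_j$ have coordinates at least $r_j/4-\tau$ apart. We deduce:

> $(*)$ Two points of $S_j$ with coordinates in $[-30r,30r]$ form a basic link exactly when they are consecutive in the coordinate order of $S_j$.

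Indeed, a point $w$ between $x$ and $y$ satisfies $\max(|xw|,|wy|)\le|xy|-r_j/4+3\tau<|xy|$. Conversely, suppose $x,y$ are consecutive. Then $|xy|\le(1/2+7\delta)r_j$. Any other $w\in S_j$ with $|xw|<|xy|$ lies in the chart, beyond $x$ or beyond $y$. Its distance to the farther one is at least $|xy|+r_j/4-3\tau>|xy|$.

**Step 2: children.** Call $f=xy\in\Lambda_i$ *regular* if its ends have coordinates in $[-20r,20r]$ in some such chart. A basic link with an $i$-flat end is regular, so at most $Q|F_i|$ links of $\Lambda_i$ are irregular.

The *children* of a regular link $xy$ are the consecutive pairs of $S_{i^-}$ from $x^\downarrow$ to $y^\downarrow$. By $(*)$, they form the only simple path in $\Lambda_{i^-}$ between these points inside $B(x,2r)$. So they do not depend on the chart.

Distinct regular links have no common child. If they did, both links and the balls characterizing their children would have coordinates in $[-30r,30r]$ in a chart for the first link. There they are distinct consecutive pairs of $S_i$. Since $\downarrow$ preserves the order of $S_i$, their sets of children are disjoint.

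**Step 3: a telescoping cost.** For any link $f$, put
$$c(f)=\max\{\operatorname{val}(f),(1+\delta)\|f\|\},\qquad\operatorname{exc}(f)=c(f)-(1+\delta)\|f\|\ge0.$$
By (2), $c(f)\le2|f|$, and $\operatorname{exc}(f)=0$ if $f$ is on. For a regular link, define
$$\operatorname{gain}(f)=\sum_{e\text{ child of }f}c(e)-c(f).$$

The anchor pairs of the children form a walk between the anchors of $f$, so $\|f\|\le\sum_e\|e\|$. If $f$ is off, (1) also gives $\operatorname{val}(f)\le\max\{|f|,\sum_e\operatorname{val}(e)\}$. Together with (2), these inequalities imply
$$\operatorname{gain}(f)\ge0,\qquad\text{and}\qquad\operatorname{gain}(f)\ge\sum_e\operatorname{exc}(e)\ \text{ if }f\text{ is on}.\tag{6}$$

Since children are not shared,
$$\sum_{f\in\Lambda_i}c(f)\le\sum_{e\in\Lambda_{i^-}}c(e)-\sum_{f\in\Lambda_i\text{ regular}}\operatorname{gain}(f)+2r_iQ|F_i|.$$
Only finitely many $\Lambda_i$ are nonempty. Summing over $i$ and using (5) gives
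$$\sum_{f\text{ regular}}\operatorname{gain}(f)=O(\operatorname{mst}(X)).\tag{7}$$

**Step 4: a strained leader produces gain.** Let $g=xy\in A_i$ have strain at least $1/10$, and suppose $x$ is $i$-flat. Take a chart at $x$, oriented so that $\varphi(y)>0$.

Consider the consecutive pairs of $S_i$ from the last point with coordinate at most 0 to the first with coordinate at least $\varphi(y)$. Call this set of basic links $\Lambda(g)$. They lie in $B(x,4r)$, so they are regular. They are on, because $g$ is a leader.

Choose $a,b\in S_{i^-}$ such that $\varphi(a)$ and $\varphi(y)-\varphi(b)$ lie in $[r'/2,3r'/2]$. Then $x^\downarrow a$ and $by^\downarrow$ are links of $E_{i^-}$, with total value at most $6r'\le\delta|g|$.

Let $\Pi$ be the path of consecutive pairs of $S_{i^-}$ from $a$ to $b$. Every link $e\in\Pi$ is a child of a member of $\Lambda(g)$. Its coordinate difference $\gamma_e$ is at least $r'/5$, so $|e|\le(1+5\delta)\gamma_e$. By (2),
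$$\operatorname{val}(e)\le(1+\delta)\|e\|+\operatorname{exc}(e)\le(1+7\delta)\gamma_e+\operatorname{exc}(e).$$
Also $\sum_{e\in\Pi}\gamma_e\le\varphi(y)-r'\le|g|$. Since $\varepsilon/10=20\delta$, we obtain
$$(1+20\delta)|g|\le D(g)\le(1+8\delta)|g|+\sum_{e\in\Pi}\operatorname{exc}(e).$$

By (6), the links of $\Lambda(g)$ have total gain at least $12\delta|g|\ge\delta r$. Each basic link belongs to $\Lambda(g)$ for at most $Q$ leaders $g$. Hence
$$r_iJ_i\le Qr_i|F_i|+\frac Q\delta\sum_{f\in\Lambda_i\text{ regular}}\operatorname{gain}(f).$$
Now apply (5) and (7). ∎

### 5.3 Total weight

At an unforced level, each leader switches on at most $Q$ links, each of length at most $2r_i$. By (3) and Lemmas 8 and 10, the unforced levels have total weight at most
$$2Q\sum_i r_i(4\Psi_i+10J_i)=O(\operatorname{mst}(X)).$$

It remains to count the forced levels. There are $O(n)$ links in all, so the levels with $r_i\le(\operatorname{diam}X)/N$ together weigh $O(\operatorname{diam}X)$. The other nonempty levels lie in a range of at most $\log_4(8N)+1\le ML$ consecutive integers, of which at most $M$ are forced.

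A maximal $r_i$-separated subset of $X$ has at most $1+2\operatorname{mst}(X)/r_i$ points, as one sees along a Hamiltonian path. So a nonempty level weighs at most
$$2r_iQ\big(1+2\operatorname{mst}(X)/r_i\big)=O(\operatorname{mst}(X)).$$
Thus **$H$ has weight $O(\operatorname{mst}(X))$.**

## 6. Maintaining the portals

We prove Proposition 4. Taking consecutive points in a few tree orders is the idea behind locality-sensitive orderings [CHJ20]. Using colors and arrival times to make the trees stable follows La and Le [LL24]. We give a self-contained construction of the version we need.

Let $U$ be the set of all points inserted so far, and call the points of $X$ *live*. The centers and trees below depend only on the order of arrival of $U$. Deleting or reinserting a point changes only its live status.

### 6.1 Centers

We build sets $C_i\subseteq U$, which need not be nested. The first point belongs to every $C_i$.

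When another point $p$ arrives, use Fact 3 to find a 2-approximate nearest neighbor $q$ among the earlier points. Let $b$ be the least integer with $|pq|\le2r_b$. Then:

1. Add $p$ to every $C_j$ with $j<b$.
2. Among the levels $j\in[b,b+\lceil\log_24N\rceil]$ with $\operatorname{dist}(p,C_j)>r_j$, add $p$ to the lowest three, or to all of them if there are fewer.

All earlier points are more than $r_{b-1}$ from $p$, so each $C_j$ remains $r_j$-separated. The memberships of $p$ are described by at most four integers.

**Lemma 11.** From its arrival onward, every point is within $3r_i$ of $C_i$, for every $i$.

*Proof.* The argument resembles the analysis of a redundant counter. Put $f_j(y)=\operatorname{dist}(y,C_j)/r_j$ and
$$\pi_i(y)=f_i(y)+\sum_{j<i}2^{j-i}\min\{1,f_j(y)\}.$$
These quantities never increase with time. We show that the $k$-th point $p$ has $\pi_i(p)\le2+k/N$ once its arrival has been processed.

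If $f_i(p)\le1$ at that time, then $\pi_i(p)\le2$. Otherwise $i\ge b$. After step 1, $f_j(p)=0$ for $j<b$, and $f_j(p)\le f_j(q)+2\cdot4^{b-j}$ for $j\ge b$. So at that moment
$$\pi_i(p)\le\pi_i(q)+\sum_{j=b}^{i}2^{j-i}\cdot2\cdot4^{b-j}\le\pi_i(q)+4\cdot2^{b-i}.$$

If $i$ is above the range in step 2, the last term is at most $1/N$. Otherwise, step 2 chose three levels in $[b,i)$. This decreased $\pi_i(p)$ by at least $(1+2+4)2^{b-i}$. In both cases the claim follows from the bound for $q$. ∎

### 6.2 Trees

A *node* is a pair $(x,i)$ with $x\in C_i$. When a point arrives, its nodes are created, then colored, then given parents. These choices never change.

The color of $(x,i)$ is the least positive integer not used by another level-$i$ node within $14r_i$. By packing, $\kappa=2^{O(d)}$ colors suffice.

Let $m$ be the least integer with $4^m\ge28/\delta$. There is one tree for each residue $a$ modulo $m$ and each color $c\le\kappa$. It consists of the nodes whose levels are congruent to $a$. In this tree, the parent of $(x,i)$ is the level-$(i+m)$ node of color $c$ within $7r_{i+m}$ of $x$, if one exists when $x$ arrives. There is at most one such node. If there is none, the parent is the nearest level-$(i+m)$ node, which is within $3r_{i+m}$ by Lemma 11.

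For all sufficiently low $i$, the parent of $(x,i)$ is $(x,i+m)$. Following parents upward from these nodes defines an *ancestor* of the point $x$ at each level of the tree. The level-$i$ ancestor is within $14r_i$ of $x$. Hence two points with the same level-$(i-m)$ ancestor are within $\delta r_i$ of each other.

**Lemma 12.** If $u,v\in U$ and $|uv|\le r_i$, then $u$ and $v$ have the same level-$i$ ancestor in some tree.

*Proof.* Let $z$ be the earliest point of $U\cap B(u,2r_i)$. By Lemma 11, some $x\in C_i$ within $3r_i$ of $z$ arrived no later than $z$. Take the tree given by the residue of $i$ and the color of $(x,i)$.

In this tree, the level-$(i-m)$ ancestors of $u$ and $v$ lie in $B(u,2r_i)$. They therefore arrived no earlier than $z$, and they are within $7r_i$ of $x$. Both chose $(x,i)$ as their parent. ∎

### 6.3 Orders

Fix a tree. A *tower* is a maximal parent chain of nodes belonging to one point. Each point has a tower extending to level $-\infty$, which we call its *own* tower. The first point's tower also extends to $+\infty$ and has *key* $+\infty$. Every other tower hangs from a node of an earlier point, and its key is the level of that node.

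List the towers in preorder, with the towers hanging from a given tower sorted by nondecreasing key. The own towers give an order on $U$. Keys decrease strictly from a tower to its children, which gives the following facts.

- Suppose a level-$i$ node lies in tower $T$. The points below it are those whose own towers lie in the run that starts at $T$ and ends just before the next key greater than $i$.
- The level-$i$ ancestor of a point lies in the last tower of key greater than $i$ at or before its own tower.
- The lowest level at which two points share an ancestor, their *meeting level*, is the largest key after the first point's own tower, up to and including the second's.
- A new tower of key $h$ hanging from $T$ can be placed just before the first tower after $T$ with key greater than $h$, or at the end if there is none.

Store the list in a balanced tree augmented with maximum keys and counts of live points. All these operations, and finding the previous or next live point, take $O(\log N)$ time. Arrivals change neither the order nor the meeting levels of existing points.

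### 6.4 Portals

In each tree, for every two consecutive live points, put both points in $V_i$, where $i$ is their meeting level. Memberships are stored with multiplicity counters.

Each point has at most $2\kappa m$ memberships, which proves (P3). An update creates or destroys at most three consecutive pairs per tree, which proves the counting part of (P4).

A point placed in $V_i$ by a given tree is the first or last live point below its level-$(i-m)$ ancestor. Since $C_{i-m}$ is $r_{i-m}$-separated, packing gives (P2).

For (P1), take the tree supplied by Lemma 12. The points $u,v$ have different level-$(i-m)$ ancestors, because $|uv|>\delta r_i$. The live points below the ancestor of $u$ thus form a nonempty proper subinterval of those below the common level-$i$ ancestor. One end of this subinterval is placed in $V_i$, and it is within $\delta r_i$ of $u$.

### 6.5 Running time

Call nodes $(x,i)$ and $(y,j)$ *adjacent* if $x\ne y$, $|i-j|\le1$ and $|xy|\le40r_{\max(i,j)}$. Each node is adjacent to $2^{O(d)}$ others. We store only the nonempty adjacency lists, whose entries point to the lists of the adjacent nodes. Each point keeps its lists in a search tree and in a linked list, both sorted by level.

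Put $C_j(p)=C_j\cap B(p,20r_j)$. Given one member $x$, we can find $C_{j-1}(p)$, $C_j(p)$ and $C_{j+1}(p)$ by inspecting $x$ and the list of $(x,j)$. For an existing point $p$, a level-$j$ ancestor supplies such a member. For an arriving point $p$ and $j\ge b$, an ancestor of its neighbor $q$ does. After one $O(\log N)$ search, we can therefore move upward in $O(1)$ time per level. This implements step 2 of Section 6.1 in $O(\log N)$ time.

To list $C_j\cap B(p,tr_j)$, take the least $j'\ge j$ with $r_{j'}\ge tr_j$, also requiring $j'\ge b$ if $p$ is arriving. By Lemma 11, each point of the answer has a center within $3r_\ell$ at every level $j<\ell\le j'$. Successive centers coincide or are adjacent, and the last lies in $C_{j'}(p)$. A downward search from $C_{j'}(p)$ thus finds the answer in $2^{O(d(j'-j+1))}\log N$ time.

When $p$ arrives, its nodes at levels at most $b-5$ have no adjacent nodes and receive color 1. Also, $(p,i)$ has parent $(p,i+m)$ whenever $i+m\le b-5$. These choices are stored implicitly. The remaining adjacencies, colors and parents require $O(1)$ range queries at levels at least $b-5$. They create $O(1)$ adjacency entries and towers, and each point records the level ranges of its towers. An arrival therefore takes $O(\log N)$ time and $O(1)$ new space. This completes (P4).

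Finally, file each member of $V_i$ in a dictionary under its level-$i$ ancestor in one fixed tree containing that level. Listing $C_i\cap B(p,(t+14)r_i)$ and inspecting the corresponding entries proves (P5). ∎

## 7. Removing the capacity

**Proof of Theorem 1.** Sections 3–6 prove the theorem with $N$ in place of $n$ in the time and space bounds. We finish by standard global rebuilding [Ove83].

A phase begins with one instance holding all $n_0$ live points. Create an empty instance of capacity $2n_0+10$. The phase has two stages.

1. Apply each update to both instances, and copy up to eight uncopied live points into the new instance. Continue until it holds all of $X$.
2. Apply insertions only to the new instance and deletions to both. At each update, also delete up to eight points from the old instance. When it is empty, discard it and reclaim its memory gradually.

A phase lasts at most $0.27n_0+3$ updates. An instance lives for two phases, and hence for at most $0.62n_0+7$ updates. Its capacity is therefore sufficient, and is $O(n+1)$ throughout its life.

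Output the union of the two spanners. One instance always holds all of $X$, which gives the stretch bound. The other holds a subset $X'\subseteq X$, and $\operatorname{mst}(X')\le2\operatorname{mst}(X)$, which gives the weight bound. Degrees at most double. Each update causes at most ten instance updates, which gives the recourse and time bounds. ∎

**Proof of Corollary 2.** Maintain a spanning forest of the spanner. Add an inserted edge if it joins two components. When a forest edge is deleted, add a replacement edge if one exists. Each change to the spanner causes at most two changes to the forest. After an update the spanner is connected, so the forest is a spanning tree of weight $O(\operatorname{mst}(X))$. It is also a constant-competitive Steiner tree, since $\operatorname{mst}(X)$ is at most twice the optimal Steiner cost. ∎
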